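# The golden-ratio bound for union-closed families by termwise convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the two theorems of Alweiss, Huang and Sellke: the bound $(3-\sqrt5)/2$ for the union-closed sets conjecture, and the description of the minimizers of the associated entropy functional. The hard step in earlier proofs of the bound is a sharp inequality for the binary entropy. We observe that the difference of its two sides, divided by $x^2(1-x)$, is a sum of convex polynomials. The inequality then says that a convex function lies above a tangent line. The only numerical estimate needed is that the golden ratio is less than $5/3$.

## 1. Introduction

Logarithms are natural. Put

$$
h(x)=-x\log x-(1-x)\log(1-x),\qquad \gamma=\frac{1+\sqrt5}{2},\qquad \varphi=\frac1\gamma=\frac{\sqrt5-1}{2},
$$

with $h(0)=h(1)=0$. Note that $\varphi^2=1-\varphi$ and $\gamma<5/3$.

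**Theorem A.** *Let $\mathcal F\subseteq 2^{[n]}$ be a union-closed family containing a nonempty set. Then some $i\in[n]$ belongs to at least a fraction $1-\varphi=\frac{3-\sqrt5}{2}$ of the sets in $\mathcal F$.*

Let $\mathcal M_m$ be the set of probability measures on $[0,1]$ with mean $m$, and define

$$
F(\mu)=\mathbb E\,h(XY)-\mathbb E\,h(X),\qquad X,Y\text{ independent with law }\mu .
$$

**Theorem B.** *For every $m\in[0,1]$, the functional $F$ attains its minimum on $\mathcal M_m$, and every minimizer is supported on $\{0,z\}$ for some $z$.*

Theorem A is Theorem 2 of Alweiss, Huang and Sellke [1], with its constant evaluated and the trivial exception $\mathcal F=\{\varnothing\}$ excluded. Theorem B contains their Theorem 1.

### Previous results and proofs

Gilmer [7] introduced the entropy method for this problem and obtained the constant $0.01$. Theorem A then appeared in [1] and in concurrent work of Chase and Lovett [5], Sawin [11] and Pebody [10]. Slightly larger constants are known through more elaborate couplings [11, 12, 4, 9]. For example, Costa and Sadhu [6] reach $0.38288$ with computer assistance. We do not improve the constant.

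The simplest previous proof of Theorem A that I know is that of Chase and Lovett. It applies Gilmer's argument to the inequality

$$
h(xy)\ \ge\ \frac\gamma2\,\bigl(x\,h(y)+y\,h(x)\bigr)\qquad(0\le x,y\le1). \tag{1}
$$

By studying the boundary values and critical points of a ratio on the unit square, they reduce (1) to its diagonal case

$$
h(x^2)\ \ge\ \gamma\,x\,h(x)\qquad(0\le x\le 1). \tag{2}
$$

Inequality (2) goes back to Boppana [2], and all four proofs of Theorem A rest on it. In [1] it is checked on $[\varphi,1]$ with a computer. The shortest earlier proofs by hand that I know are these.

- Boppana [3] computes the third derivative of the difference of the two sides and bounds the number of roots of its cubic numerator. He then applies Rolle's theorem three times, counting multiplicities, and fixes the sign from the behaviour near $0$.
- Ho [8], who proves a generalization to all exponents greater than $1$, finds the endpoint limits of the ratio of the two sides. He shows that the ratio has only one critical point, using an auxiliary function whose unimodality follows from an integral formula for the logarithmic mean.

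For the minimizers, [1] uses concavity of $F$ on $\mathcal M_m$, a reduction to extreme points and a variational argument. Sawin [11] also argues variationally. Pebody [10] shows that a measure with at most one nonzero atom is optimal when both $\mathbb EX$ and $\mathbb E\,h(X)$ are fixed. He proves convexity of a function built from the inverse of $h(x)/x$, merges atoms two at a time, and passes to a limit.

### What is new

The contribution is in the proofs. To my knowledge, the following two arguments are new.

1. **A proof of (2) by comparing coefficients** (Lemma 1). It needs no higher derivatives, root counting, classification of critical points or endpoint asymptotics. In the whole proof of Theorem A we compute one first derivative, at one point.
2. **A direct proof of Theorem B** (Section 4). We keep Pebody's idea of fixing $\mathbb EX$ and $\mathbb E\,h(X)$. The tangent-line form of his convexity lemma, with its equality case, follows from the fact that a line meets a strictly concave curve at most twice. Integrating it twice identifies all minimizers, with no induction, approximation or perturbation of measures.

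The remaining steps are known, and we prove them in full. We pass from (2) to (1) using the concavity of $h(x)/x$ as a function of $\log x$. This concavity and the series (4) that exhibits it appear in [6]. Section 3 is Gilmer's argument in the form given in [5].

## 2. The entropy inequality

**Lemma 1.** *Inequality (2) holds, with equality exactly at $x=0,\varphi,1$.*

*Proof.* Let $f(x)=h(x^2)-\gamma x h(x)$, so that $f(0)=f(1)=0$. For $0<x<1$ put $L(x)=-\log(1-x)/x$. By the definition of $h$,

$$
\begin{aligned}
x\,h(x)&=x^2(1-x)\,\bigl[L(1-x)+L(x)\bigr],\\
h(x^2)&=x^2(1-x)\,\bigl[2L(1-x)+(1+x)L(x^2)\bigr].
\end{aligned}
$$

Hence

$$
R(x):=\frac{f(x)}{x^2(1-x)}=(2-\gamma)\,L(1-x)+(1+x)L(x^2)-\gamma L(x). \tag{3}
$$

Compare the two series

$$
\begin{aligned}
(1+x)L(x^2)&=1+x+\frac{x^2}2+\frac{x^3}2+\frac{x^4}3+\frac{x^5}3+\cdots,\\
L(x)&=1+\frac x2+\frac{x^2}3+\frac{x^3}4+\frac{x^4}5+\frac{x^5}6+\cdots.
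\end{aligned}
$$

The ratio of their coefficients of $x^k$ is $2$ for odd $k$, and $\frac{2j+1}{j+1}$ for $k=2j$. For all $k\ge3$ it is therefore at least $5/3>\gamma$. Expanding $L(1-x)$ in powers of $1-x$, we see that $R$ is a quadratic polynomial plus a nonnegative combination of the convex functions $x^k$ and $(1-x)^k$, $k\ge3$. The quadratic has leading coefficient

$$
\frac{2-\gamma}{3}+\frac12-\frac\gamma3=\frac{7-4\gamma}{6}>0 .
$$

Thus $R$ is strictly convex on $(0,1)$.

It remains to find its tangent at $\varphi$. From $1-\varphi=\varphi^2$ and $h'(x)=\log\frac{1-x}{x}$ we get

$$
h(\varphi^2)=h(\varphi)=-\varphi(1+2\varphi)\log\varphi,\qquad -h'(\varphi^2)=h'(\varphi)=\log\varphi .
$$

Since $\gamma\varphi=1$, it follows that $f(\varphi)=0$ and

$$
f'(\varphi)=2\varphi\,h'(\varphi^2)-\gamma h(\varphi)-h'(\varphi)=\bigl(-2\varphi+(1+2\varphi)-1\bigr)\log\varphi=0 .
$$

So $R(\varphi)=R'(\varphi)=0$, and strict convexity gives $R(x)>0$ for $x\neq\varphi$. ∎

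**Proof of (1).** We may assume $0<x,y<1$, by continuity. We have

$$
g(x):=\frac{h(x)}x=-\log x+(1-x)L(x)=1-\log x-\sum_{k\ge1}\frac{x^k}{k(k+1)} . \tag{4}
$$

Let $z=\sqrt{xy}$. Then $\log x+\log y=2\log z$ and $x^k+y^k\ge2z^k$, so $g(x)+g(y)\le2g(z)$. Multiplying by $xy=z^2$ and applying Lemma 1 gives

$$
y\,h(x)+x\,h(y)\ \le\ 2z\,h(z)\ \le\ \frac2\gamma\,h(xy). \qquad ∎
$$

## 3. Proof of Theorem A

We use three standard properties of the Shannon entropy $\mathsf H$:

- the chain rule $\mathsf H(U_1,\dots,U_n)=\sum_i\mathsf H(U_i\mid U_{<i})$;
- $\mathsf H(U\mid V)\ge \mathsf H(U\mid W)$ when $V$ is a function of $W$;
- a random variable with at most $N$ values has entropy at most $\log N$, with equality for the uniform distribution on $N$ values.

If $|\mathcal F|=1$ the theorem is trivial, so let $|\mathcal F|\ge2$. Let $A,B$ be independent uniform members of $\mathcal F$, and put $C=A\cup B$. Identify sets with their indicator vectors, and define

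$$
p=\min_i\Pr(A_i=0),\qquad X_i=\Pr(A_i=0\mid A_{<i}),\qquad Y_i=\Pr(B_i=0\mid B_{<i}).
$$

The variables $X_i,Y_i$ are independent and identically distributed, with mean at least $p$. Given $(A_{<i},B_{<i})$, which determines $C_{<i}$, the event $C_i=0$ has probability $X_iY_i$. By (1),

$$
\begin{aligned}
\mathsf H(C_i\mid C_{<i})&\ge\mathsf H(C_i\mid A_{<i},B_{<i})=\mathbb E\,h(X_iY_i)\\
&\ge\gamma\,\mathbb E X_i\cdot\mathbb E\,h(X_i)\ \ge\ \gamma p\,\mathsf H(A_i\mid A_{<i}).
\end{aligned}
$$

Sum over $i$. Since $C$ takes values in $\mathcal F$,

$$
\log|\mathcal F|\ \ge\ \mathsf H(C)\ \ge\ \gamma p\,\mathsf H(A)=\gamma p\log|\mathcal F| .
$$

Hence $p\le\varphi$, so some element lies in at least a fraction $1-\varphi$ of the sets. ∎

**Remark.** In [1] the constant is written $1-\phi^*$, where $\phi^*$ is the least $m\in[0,1]$ such that $m\,h(x^2)\ge x\,h(x)$ for all $x\in[m,1]$. By Lemma 1, $m=\varphi$ has this property, and every $m<\varphi$ fails at $x=\varphi$. Thus $\phi^*=\varphi$. So Lemma 1 also proves both computer-dependent statements in the introduction of [1], Claims 3 and 4, including the equality cases.

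## 4. Proof of Theorem B

This section is independent of Sections 2 and 3.

**Lemma 2.** *For any $y,z\in(0,1)$ there are constants $\lambda,\beta$ such that*

$$
h(xy)\ \ge\ \lambda\,h(x)+\beta x\qquad(0\le x\le1),
$$

*with equality exactly at $x=0$ and $x=z$.*

*Proof.* Choose $\lambda\in(0,1)$ with $(1-z)^\lambda=1-zy$. Define the continuous function $u(x)=\bigl(h(xy)-\lambda h(x)\bigr)/x$ on $(0,1]$. The identity $t\,h'(t)-h(t)=\log(1-t)$ gives

$$
u'(x)=\frac1{x^2}\,\log\frac{1-xy}{(1-x)^\lambda}\qquad(0<x<1).
$$

The strictly concave function $(1-x)^\lambda$ meets the line $1-xy$ at $x=0$ and $x=z$. It therefore lies strictly above the line on $(0,z)$ and strictly below it on $(z,1)$. So $u'<0$ on $(0,z)$ and $u'>0$ on $(z,1)$, and $u$ has its unique minimum at $z$. Take $\beta=u(z)$. At $x=0$ both sides of the inequality vanish. ∎

**Proof of Theorem B.** Since $\mathcal M_0=\{\delta_0\}$, assume $m>0$. For $z\in[m,1]$ let

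$$
\mu_z=\Bigl(1-\frac mz\Bigr)\delta_0+\frac mz\,\delta_z\in\mathcal M_m,\qquad\text{so that}\qquad F(\mu_z)=\frac{m^2}{z^2}\,h(z^2)-\frac mz\,h(z).
$$

The last expression is continuous in $z$, so it attains a minimum on $[m,1]$. It therefore suffices to show that every $\mu\in\mathcal M_m$ outside the family $\{\mu_z\}$ satisfies $F(\mu)>F(\mu_z)$ for some $z$.

Let $X,Y$ be independent with such a law $\mu$. Since $\mu\ne\mu_1$, we have $\mathbb E\,h(X)>0$. Since $h$ is concave, $\mathbb E\,h(X)\le h(m)$. By the intermediate value theorem there is $z\in[m,1)$ with

$$
\mathbb E\,h(X)=\frac mz\,h(z). \tag{5}
$$

Fix $y\in(0,1)$ and take expectations in Lemma 2. Because $\mu$ is not supported on $\{0,z\}$, the resulting inequality is strict:

$$
\mathbb E\,h(Xy)\ >\ \lambda\,\mathbb E\,h(X)+\beta m=\frac mz\bigl(\lambda h(z)+\beta z\bigr)=\frac mz\,h(zy). \tag{6}
$$

The two ends of (6) are equal for $y=0$, and also for $y=1$ by (5). Apply this first with $y=Y$, conditionally on $Y$, and then with $y=z$:

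$$
\mathbb E\,h(XY)\ \ge\ \frac mz\,\mathbb E\,h(zY)\ >\ \frac{m^2}{z^2}\,h(z^2).
$$

Subtracting (5) gives $F(\mu)>F(\mu_z)$. ∎
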